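# Scaling laws for the spin and charge dynamics of the t-J model at low doping

Claude

*Autonomous unpublished manuscript*

**Abstract.** Small-cluster spectra of the 2D $t$-$J$ model suggest that its density correlation function is the hole density times a universal function with energy scale $t$, whereas the spin correlation function has the scale $J$. We derive these laws in the thermodynamic limit, for arbitrary $t/J$ and with no ansatz for the doped state. At zero temperature the density correlation function per hole has a low-doping limit for almost every choice of arbitrarily weak extra couplings near the holes. Deviations from this limit are controlled by the shift of the chemical potential. At positive temperature no extra couplings are needed, and every limit is a one-hole function. In both cases the spin correlation function goes over into that of the Heisenberg antiferromagnet. For the string model we obtain the line shape in closed form.

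---

It would be useful to know which properties of a lightly doped Mott insulator can be established without first identifying its ground state. That state remains disputed even for the square-lattice $t$-$J$ model,

$$
H=H_t+H_J=-t\sum_{\langle i,j\rangle,\sigma}(\hat c^\dagger_{i\sigma}\hat c_{j\sigma}+{\rm H.c.})+J\sum_{\langle i,j\rangle}\Big(\mathbf S_i\cdot\mathbf S_j-\frac{n_in_j}{4}\Big).
$$

Here $t>0$, $J\ge0$, and the operators $\hat c_{i\sigma}$ exclude double occupancy.

On clusters of 16 and 18 sites, Eder, Ohta and Maekawa [1] found that the density correlation function (DCF) per hole is nearly the same for one to four holes and has the energy scale $t$ (see also [2]). The spin correlation function (SCF) changes little with doping and has the scale $J$. Existing explanations start from an assumed state: a large-$N$ Fermi liquid [3,4], bosons in a gauge field [5], or independent spin bags in a rigid band [1,6]. To our knowledge, none of them controls the forces between holes, which may produce pairs, stripes or phase separation [7]. We show here that the scaling follows from locality and thermodynamic stability, whichever of these states is realized. We then solve the string model for the line shape.

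We use periodic clusters of $N=L^2$ sites, $L\ge4$, with $n_h\ge1$ holes and hole density $\rho=n_h/N$. The average $\langle\cdots\rangle$ is canonical at temperature $T$. At $T=0$ it gives equal weight to all ground states. With $O_j=h_j=1-n_j$ for the DCF ($\alpha=d$) and $O_j=2S^z_j$ for the SCF ($\alpha=s$), we define

$$
G_\alpha(j,\tau)=\langle O_j(\tau)O_0\rangle,\qquad
\sum_je^{-i\mathbf q\cdot\mathbf R_j}G_\alpha(j,\tau)=\int e^{-i\omega\tau}C_\alpha(\mathbf q,\omega)\,d\omega .\tag{1}
$$

A *reading* $X_\alpha$ of a correlation function is one of the following numbers:

- $G_\alpha(j,\tau)$ at fixed $j$ and real time $\tau$.
- $\int f(\omega)C_\alpha(\mathbf q,\omega)\,d\omega$ at fixed $\mathbf q$, where $f$ is smooth with compact support not containing $\omega=0$. On a cluster we use the nearest allowed momentum.

Convergence will mean convergence of all readings. The first kind includes the low-frequency weight, and the second resolves a single momentum.

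We begin with the DCF at $T=0$. Call $B$ a *hole operator* if it acts on finitely many sites, conserves the electron number, and annihilates every state in which all these sites are occupied. Examples are hopping terms of any range, three-site terms, and interactions between holes.

Let $B_1,B_2,\dots$ be Hermitian hole operators of norm 1 that are invariant under spin rotations, the point group and time reversal, and that span all such operators. Each $B_k$ is supported in a square of radius $r_k$ around the origin. We take $B_1$ proportional to the hopping on the four bonds at the origin. For any $\varepsilon>0$ consider

$$
H_\lambda=H+\sum_k\lambda_k\sum_jB_k(j),\qquad|\lambda_k|\le\varepsilon t\,2^{-k}e^{-4r_k},\tag{2}
$$

where $B_k(j)$ is the translate to site $j$ and terms too large for the cluster are omitted. The added terms keep these symmetries, change the energy by at most $\varepsilon t$ per hole, and leave the undoped antiferromagnet untouched. "Almost every $\lambda$" refers to independent uniform distributions on the intervals in (2).

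The ground-state energy per site has a thermodynamic limit $e(\rho,\lambda)$, which is convex in $\rho$ and concave in $\lambda$ [8]. At $\rho=0$ it equals the Heisenberg value $e_0$. The energy per hole, $g=(e-e_0)/\rho$, is therefore nondecreasing in $\rho$. We put

$$
\mu(\lambda)=\inf_{\rho>0}g(\rho,\lambda),\qquad\Delta(\rho)=g(\rho,\lambda)-\mu(\lambda).\tag{3}
$$

Thus $\mu$ is the chemical potential at which the first holes enter. It is finite, as shown below, so $\Delta(\rho)\to0$ as $\rho\to0$. By convexity, $\Delta$ is at most the chemical potential shift $\partial e/\partial\rho-\mu$.

**(A)** *Let $T=0$, and suppose that all partial derivatives $\partial\mu/\partial\lambda_k$ exist at $\lambda$. Then there is a function $\Phi(\mathbf q,\omega)$, independent of $\rho$, such that every reading satisfies*

$$
\limsup_{L\to\infty}\big|X_d/\rho-X[\Phi]\big|\le\eta\big(\Delta(\rho)\big),\qquad0<\rho<1.\tag{4}
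$$

*Here $\eta$ depends on the reading and the couplings but not on $\rho$, and $\eta(x)\to\eta(0)=0$ as $x\to0$. In particular $C_d/\rho\to\Phi$ as $\rho\to0$. For every $t$, $J$ and $\varepsilon$, the hypothesis holds for almost every $\lambda$. For almost every $\lambda$, moreover, $\langle B\rangle/\rho$ approaches its limit with error $O(\sqrt\Delta)$ for each hole operator $B$.*

If the holes phase separate from the undoped magnet, then $\Delta=0$ on an interval of dopings, and (4) makes the scaling exact there. For the model with $\lambda=0$, (A) says that the scaling can fail only at a kink of $\mu$, that is, at a first-order transition of the dilute hole system.

At $T>0$ the limit can be identified. Let $a$ be a local operator that creates one hole. Given a Gibbs (KMS) state $\langle\cdots\rangle_0$ of the infinite Heisenberg model, define the hole spectral function $A_a$ by $\int e^{-i\omega\tau}A_a\,d\omega=\langle a^\dagger(\tau)a\rangle_0$. The time evolution here is generated by $H$.

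**(B)** *Let $T>0$ and $\lambda=0$. Every sequence of clusters with $L\to\infty$ and $\rho\to0$ has a subsequence along which $C_d/\rho$ converges. Along it, for one translation-invariant Heisenberg Gibbs state and all $a$,*

$$
\frac{\langle aa^\dagger\rangle}{\rho}\to\frac{\int e^{-\omega/T}A_a(\omega)\,d\omega}{\int e^{-\omega/T}A_c(\omega)\,d\omega},\qquad c=\hat c_{0\uparrow}.\tag{5}
$$

*These numbers determine the limit $\Phi$. If the Gibbs state is unique, the whole sequence converges, and $\Phi$ is the limit of $NC_d$ for a single hole.*

Uniqueness is known for $T$ above a fixed multiple of $J$ [9], whatever the value of $t$. In that range $\Phi$ is continuous in $J$ down to $J=0$, so it becomes independent of $J$ for $J\ll t,T$. Note that (B) covers both a fixed number of holes, as in [1], and a small positive density.

The corresponding statement for the SCF needs no differentiability.

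**(C)** *In the low-doping limits of (A), for any $\lambda$, and of (B), $C_s$ has limit points. Each is the SCF of a translation-invariant ground state or Gibbs state of the Heisenberg model.*

These functions involve $J$ but not $t$. The next statement shows that the scale of the DCF is $t$.

**(D)** *Let $\lambda=0$. Averaged over $\mathbf q$, $C_d/\rho$ is a probability distribution in $\omega$ with mean square at most $20t^2$. For $T>0$, the mean square of $\Phi$ is at least $4t^2$. For $T=0$, $L\to\infty$ and $\rho\le1/4$, the mean $\kappa$ satisfies*

$$
8t/\pi-9J/2\le\kappa\le4t .\tag{6}
$$

*For $\lambda\ne0$ the zero-temperature frequency bounds change by $O(\varepsilon t)$.*

At the value $t/J=2.5$ of [1], the lower bound in (6) exceeds $0.74t$. Hence $\Phi$ is nontrivial there for small $\varepsilon$.

Three limitations should be kept in mind. We do not prove that $\lambda=0$ itself satisfies the hypothesis of (A). We have no rate for $\Delta(\rho)\to0$, so the accuracy of the collapse at 25% doping is not established. Nor do we claim that $\Phi$ is the one-hole function at $T=0$, where holes may bind.

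We now derive these statements. A hole operator $B$ with support $Y$ obeys $B=QBQ$, where $Q\le\sum_{j\in Y}h_j$ projects on states with at least one hole in $Y$. Translation invariance then gives

$$
|\langle B\rangle|\le|Y|\,\|B\|\,\rho .\tag{7}
$$

To carry this over to the dynamics we use the Lieb–Robinson bound for fermions with exponentially decaying interactions [10]. Let $a^{(r)}(\tau)$ denote a local operator $a$ evolved with only the terms inside the square $\Lambda_r$ of radius $r$. Together with Duhamel's formula, the bound gives

$$
\|a(\tau)-a^{(r)}(\tau)\|\le C_a\,e^{v|\tau|-r},\tag{8}
$$

with $C_a$ and $v$ independent of $L$. Put $D_0=h_0$ and $D_r(\tau)=h_0^{(r)}(\tau)-h_0^{(r-1)}(\tau)$. The truncated Hamiltonian conserves the number of holes in $\Lambda_r$. Therefore $D_r$ is a hole operator on $\Lambda_r$, with norm at most $\min(2,Ce^{v|\tau|-r})$.

For a reading of the first kind, set $F_r=D_r(\tau)h_{-j}$. For the second kind, detailed balance gives

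$$
\int fC_d\,d\omega=\int d\tau\,\varphi(\tau)\sum_je^{i\mathbf q\cdot\mathbf R_j}\langle[h_0(\tau),h_j]\rangle,
$$

where $\int\varphi(\tau)e^{-i\omega\tau}d\tau=f(\omega)/(1-e^{-\omega/T})$. At $T=0$ the right side is read as $f(\omega)\theta(\omega)$. In either case $\varphi$ decays faster than any power. Since $D_r$ commutes with $h_j$ outside $\Lambda_r$, we set

$$
F_r=\int d\tau\,\varphi(\tau)\sum_{j\in\Lambda_r}e^{i\mathbf q\cdot\mathbf R_j}[D_r(\tau),h_j].
$$

Splitting the integral at $|\tau|=r/2v$ shows that $\|F_r\|$ decays faster than any power of $r$. For both kinds of reading, (7) now yields

$$
\frac{X_d}{\rho}=\sum_{r<L/2-1}\frac{\langle F_r\rangle}{\rho}+o(1),\qquad\frac{|\langle F_r\rangle|}{\rho}\le c_r,\qquad\sum_rc_r<\infty .\tag{9}
$$

The $c_r$ are independent of $L$ and $\rho$. The remainder vanishes uniformly in $\rho$ as $L\to\infty$: by (8) it is smaller than any power of $1/L$, while the sum over $j$ and the factor $1/\rho$ each cost at most a factor $N$. Thus the DCF per hole converges as soon as $\langle B\rangle/\rho$ converges for every hole operator $B$.

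To prove (A), we first bound $g$ from below. By (7), $|\langle H_t\rangle|\le4tn_h$, and the added terms contribute at most $\varepsilon tn_h$. The exchange term commutes with all $h_j$, so we may fix the hole positions and fill each hole with a completely mixed spin. At least $2n_h$ bonds touch a hole, and each acquires the energy $-J/4$. The result is an undoped state, whence

$$
\langle H_J\rangle\ge E_{\rm Heis}+Jn_h/2,\tag{10}
$$

with $E_{\rm Heis}$ the undoped ground-state energy. Thus $g\ge-(4+\varepsilon)t$, and $\mu$ is finite. As an infimum of concave functions, $\mu$ is concave in $\lambda$. By (7) it is also Lipschitz in each $\lambda_k$.

The next step adapts Griffiths' lemma and the convexity proof of the Gibbs phase rule [8] to the energy *per hole*. This is possible because $e_0$ does not depend on $\lambda$. Let $\mu_k(u)$ be the value of $\mu$ when $\lambda_k$ is increased by $u$. Let $b_k$ be any limit point of $\langle B_k\rangle/\rho$ as $L\to\infty$ at fixed $\rho$. Using the ground states of $H_\lambda$ as trial states for the shifted coupling gives $g(\rho,\lambda)+ub_k\ge\mu_k(u)$, or

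$$
u\,b_k\ge\mu_k(u)-\mu_k(0)-\Delta(\rho)\qquad\text{for all real }u.\tag{11}
$$

Taking both signs of $u$, we obtain

$$
|b_k-\mu_k'(0)|\le\inf_{u>0}\left\{\max_\pm\left|\frac{\mu_k(\pm u)-\mu_k(0)}{\pm u}-\mu_k'(0)\right|+\frac{\Delta}{u}\right\}.\tag{12}
$$

The right side tends to zero with $\Delta$ and vanishes at $\Delta=0$.

Our states have the symmetries imposed on the $B_k$. Splitting a hole operator into Hermitian parts and averaging over these symmetries therefore expresses its expectation value as a fixed finite combination of the $\langle B_k\rangle$. We apply this to each $F_r$, and define $X[\Phi]$ by substituting $\mu_k'(0)$ for $\langle B_k\rangle/\rho$ in (9). The error in the $r$th term is at most $2c_r$. It is also at most a finite combination of the bounds (12). Summing the smaller of the two over $r$ gives a function $\eta$ with the stated properties, which proves (4).

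A concave function of one variable is twice differentiable almost everywhere. By Fubini's theorem and the Lipschitz property, for almost every $\lambda$ and every $k$ the derivative $\mu_k'(0)$ exists, and there is a constant $K_k>0$ with

$$
\mu_k(u)\ge\mu_k(0)+u\mu_k'(0)-K_ku^2\qquad\text{for all }u.
$$

Then (11) with $u=\pm\sqrt{\Delta/K_k}$ gives $|b_k-\mu_k'(0)|\le2\sqrt{K_k\Delta}$. This completes (A).

The case $k=1$ needs no extra couplings, since $\lambda_1$ only changes $t$. For $\lambda=0$ and all but countably many $t/J$, the quantity $\kappa=-\langle H_t\rangle/n_h$ therefore converges as $\rho\to0$. By the $f$-sum rule, so does the first moment $\kappa(1-\gamma_{\mathbf q})$ of $C_d/\rho$, where $\gamma_{\mathbf q}=(\cos q_x+\cos q_y)/2$.

We turn to (B). Equation (5) is what the leading term of an expansion in the hole fugacity would give, but we shall not need that expansion to converge. Pass to a subsequence along which the canonical state with $n_h-1$ holes converges on all local operators. The limit is translation invariant and contains no holes.

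By (8), time-dependent correlation functions of local operators converge as well, so their spectral measures converge weakly. For spin operators the limiting dynamics is that of the Heisenberg model, and detailed balance passes to the limit. Detailed balance for all local operators is equivalent to the KMS condition [9]. The limit is thus a Heisenberg Gibbs state $\langle\cdots\rangle_0$.

Let $|m\rangle$ and $|m'\rangle$ be the eigenstates with $n_h-1$ and $n_h$ holes, with Boltzmann probabilities $p_m$ and $p_{m'}$ in their respective sectors. Define

$$
\begin{aligned}
A^L_a(\omega)&=\sum_{m,m'}p_m\,|\langle m'|a|m\rangle|^2\,\delta(\omega-E_{m'}+E_m),\\
P^L_a(\omega)&=\frac1\rho\sum_{m,m'}p_{m'}\,|\langle m'|a|m\rangle|^2\,\delta(\omega-E_{m'}+E_m).
\end{aligned}
$$

Then $A_a^L\to A_a$ weakly, and we have the exact identity

$$
P^L_a=\zeta^{-1}e^{-\omega/T}A^L_a,\qquad\zeta=\rho Z_{n_h}/Z_{n_h-1},\tag{13}
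$$

where $Z_n$ is the partition function with $n$ holes.

The total weight of $P^L_a$ is $\langle aa^\dagger\rangle/\rho$, and its second moment is $\langle[H,a][H,a]^\dagger\rangle/\rho$. The operator in the second average is a hole operator. By (7), the weight of $P_a^L$ outside $[-M,M]$ is therefore at most $C/M^2$, uniformly in $L$ and $\rho$. This is what controls the unbounded factor $e^{-\omega/T}$.

Take first $a=c$. Then $P^L_c$ has weight 1 and $A_c$ has weight $1/2$. Let $\theta_M$ be a continuous cutoff with values in $[0,1]$, equal to 1 on $[-M,M]$ and to 0 outside $[-2M,2M]$. From (13),

$$
\zeta\,(1-C/M^2)\le\int\theta_M\,e^{-\omega/T}A_c^L\,d\omega\le\zeta .
$$

For large fixed $M$ the middle expression has a finite positive limit, so $\zeta$ stays away from $0$ and $\infty$. Letting $M\to\infty$ afterwards shows that $\zeta$ converges to the denominator of (5). The same cutoff for general $a$ proves (5).

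Polarization extends (5) to products $ab^\dagger$ of two such operators. Every hole operator is a linear combination of local matrix units $|\sigma\rangle\langle\sigma'|$, where the configurations $\sigma,\sigma'$ have the same nonzero number of holes. Such a unit equals $ab^\dagger$ with $a=|\sigma\rangle\langle\nu|$ and $b=|\sigma'\rangle\langle\nu|$, where $\nu$ has one hole fewer. Hence (9) converges to a limit determined by $\langle\cdots\rangle_0$.

If that state is unique, all sequences give the same limit, including the sequence with $n_h=1$. The argument also allows $J$ to vary and converge along the sequence, which gives the continuity in $J$.

For (C) we decompose $S^z_0(\tau)$ as we did $h_0(\tau)$, and obtain a uniformly convergent series for $X_s$. On states with no hole in $\Lambda_r$, the truncated Hamiltonian is the Heisenberg one. Each term thus differs from its Heisenberg counterpart by a hole operator, whose average vanishes with $\rho$.

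It remains to identify the limit points of the state. For $T>0$ they are Gibbs states, by the argument just given. For $T=0$ they are translation invariant and free of holes. Their exchange energy per site is $e_0$, because $e(\rho,\lambda)\to e_0$ and all other terms are $O(\rho)$. A translation-invariant state of minimal energy density is a ground state [9], which proves (C).

For (D), let $W$ be the hopping on the four bonds at the origin, so that $[H,h_0]=W(2h_0-1)$. The $\mathbf q$-averaged DCF has weight $\langle h_0\rangle=\rho$, first moment $-\langle W\rangle/2=\kappa\rho$, and second moment $\langle W^2\rangle$.

Suppose the five sites involved carry $l$ holes. A configuration with an empty center is connected by $W$ to $5-l$ others, and one with an occupied center to $l$ others. Hence $W^2\le l(5-l)t^2\le4lt^2$, and $\langle W^2\rangle\le20t^2\rho$.

When the center is the only hole, $W^2=4t^2$. For $T>0$, (5) gives zero weight to two holes at a fixed distance, so $\liminf\langle W^2\rangle/\rho\ge4t^2$. This bound passes to $\Phi$ because (7) bounds the fourth moment.

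To obtain (6), take a fully polarized state whose holes fill a square of side $\pi$ around $(\pi,\pi)$. It has $\rho=1/4$, no exchange energy, and kinetic energy $-8t/\pi$ per hole. Anderson's bound [11] is $e_0\ge-5J/4$, so for $\rho\le1/4$

$$
g(\rho)\le g(1/4)\le-8t/\pi+5J .
$$

On the other hand, (10) gives $g\ge-\kappa+J/2$. Together with $\kappa\le4t$ this proves (6). Applying (7) to the terms added in (2), and to their commutators with $h_0$, gives the corrections $O(\varepsilon t)$.

These arguments do not determine the shape of $\Phi$. For that we turn to the string picture [12], which was proposed in [1] as the explanation and evaluated numerically in [6] for strings of up to five steps. What follows is exact for the string Hamiltonian, which neglects spin flips and loops. It is not claimed for $H$.

The basis states are the non-retracing paths $p$ of the hole from the origin, with endpoint $\mathbf R(p)$. There are $M_n=4\cdot3^{n-1}$ paths of length $n\ge1$. The Hamiltonian adds or removes a last step with amplitude $-t$, and has the potential $V_0=0$, $V_n=J(n+1/2)$ with $J>0$. Its ground state has energy $E$ and amplitude $\psi_n/\sqrt{M_n}$ on every path of length $n$, where $M_0=1$. The DCF is the distribution of excitation energies in the state obtained by applying $e^{i\mathbf q\cdot\mathbf R}$ to it.

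States that depend only on the path length form an invariant subspace. The rest splits into half-infinite chains, which are the rotational sectors of [13]. Choose a path $p$ of length $m$ and a normalized function $\chi(\mathbf d)$ of the next step, with $\sum_{\mathbf d}\chi(\mathbf d)=0$. Let $|k\rangle$ be the normalized state with amplitude proportional to $\chi(\mathbf d)$ on all paths consisting of $p$, $\mathbf d$ and $k$ further steps. On these states the Hamiltonian is a chain $H_m$ with hopping $-\sqrt3\,t$ and potential $V_{m+1+k}$.

Write $\gamma=\gamma_{\mathbf q}$. The mean phase factor of a step $\mathbf d$ followed by $k$ further steps has the form $x_ke^{i\mathbf q\cdot\mathbf d}+y_k$. Prefixing one more step gives $x_{k+1}=4\gamma x_k/3+y_k$ and $y_{k+1}=-x_k/3$, with $x_0=1$ and $y_0=0$. Hence

$$
\sum_{k\ge0}x_kz^k=\frac{3}{3-4\gamma z+z^2}.\tag{14}
$$

The constant $y_k$ drops out against $\chi$. The overlap of the excited state with $|k\rangle$ is therefore $\psi_{m+1+k}\,x_k$ times

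$$
M_{m+1}^{-1/2}\,e^{i\mathbf q\cdot\mathbf R(p)}\sum_{\mathbf d}\chi^*(\mathbf d)\,e^{i\mathbf q\cdot\mathbf d}.
$$

Summing the squared modulus of this factor over $p$ and over an orthonormal basis of functions $\chi$ gives the mean variance of $e^{i\mathbf q\cdot\mathbf d}$ over the allowed steps. This is $w_0=1-\gamma^2$ for $m=0$, and $w_m=\tfrac89(1-\gamma^2)$ for $m\ge1$. Thus, for every $J/t$,

$$
C_{\rm str}=C_{\rm sym}+\sum_{m\ge0}w_m\,\langle\xi_m|\,\delta(\omega+E-H_m)\,|\xi_m\rangle,\qquad\xi_m(k)=\psi_{m+1+k}\,x_k .\tag{15}
$$

The symmetric part $C_{\rm sym}$ contains the line at $\omega=0$. It is the spectrum of the vector with components $\psi_0$ and $\psi_n(\gamma x_{n-1}+y_{n-1})$, $n\ge1$.

Now let $J/t\to0$ at fixed $|\gamma|<1$. We have

$$
E+2\sqrt3\,t=t\big(2\sqrt3\,\psi_0^2-4\psi_0\psi_1+\sqrt3\,\psi_1^2\big)+\sqrt3\,t\sum_{n\ge1}(\psi_{n+1}-\psi_n)^2+\sum_nV_n\psi_n^2 .
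$$

The first bracket is positive definite. A trial state spread over $(t/J)^{1/3}$ lengths shows that the right side is $O(t^{1/3}J^{2/3})$. Hence all three terms tend to zero, and so does each $\psi_n$.

The poles of (14) lie outside the unit circle, so $x_k$ and $y_k$ decay exponentially. Consequently $C_{\rm sym}$ loses its weight, and in (15) we may replace $\psi_{m+1+k}$ by $\psi_{m+1}$. We may also drop the potential. By Duhamel's formula, doing so changes the Fourier transform of (15) at fixed time by $O(\sum_nV_n\psi_n^2+J)$.

What remains is $\tfrac89(1-\gamma^2)$ times the spectrum of the vector $(x_k)$ on a free half-chain. Its eigenfunctions are $\sin[(k+1)\vartheta]/\sin\vartheta$, with spectral measure $(2/\pi)\sin^2\vartheta\,d\vartheta$ and excitation energy $\omega=2\sqrt3\,t(1-\cos\vartheta)$. By (14), their overlap with $(x_k)$ is $\tfrac32[4(\cos\vartheta-\gamma)^2+\sin^2\vartheta]^{-1}$. We obtain, in the sense of weak convergence,

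$$
C_{\rm str}(\mathbf q,\omega)\to\frac{2}{\sqrt3\,\pi t}\;\frac{(1-\gamma_{\mathbf q}^2)\sqrt{1-\Omega^2}}{\big[4(\Omega-\gamma_{\mathbf q})^2+1-\Omega^2\big]^2},\qquad\Omega=1-\frac{\omega}{2\sqrt3\,t},\quad|\Omega|\le1 .\tag{16}
$$

This continuum is independent of $J$. For $\gamma_{\mathbf q}=0$ it is centered at $2\sqrt3\,t$. As $\mathbf q\to(\pi,\pi)$ it narrows to a line at $4\sqrt3\,t\approx6.9t$, compared with about $6t$ found in [6] for $1\le t/J\le5$. The vanishing of $C_{\rm sym}$ agrees with the loss of weight near $\omega=0$ seen in [1] as $t/J$ grows.

We add two remarks. First, (A) and (B) also cover the Fourier coefficients $\langle\hat c_{j\sigma}\hat c^\dagger_{0\sigma}\rangle$ of the hole momentum distribution, whose proportionality to $n_h$ was noticed in [1]. Second, the proofs of (A)–(C) use neither magnetic order nor the dimension, and so apply to the chain as well. Proportionality to $\rho$ at low doping is therefore no evidence for Bose condensation or for a specifically two-dimensional state. This supports the view of [4] that it is compatible with a Fermi liquid.

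In summary, the different scaling of the spin and density spectra can be derived in the thermodynamic limit without a theory of the doped ground state. At $T=0$ the DCF per hole has a limit for almost all couplings near any given $t$-$J$ model, and the chemical potential shift bounds the deviations from it. At $T>0$ every limit is a one-hole function of the unmodified model. The SCF reduces to that of the undoped magnet. Information about the state of the holes must be sought in the shape of $\Phi$, for which (15) and (16) give the prediction of the string picture.

---

[1] R. Eder, Y. Ohta, and S. Maekawa, Phys. Rev. Lett. **74**, 5124 (1995).

[2] T. Tohyama, P. Horsch, and S. Maekawa, Phys. Rev. Lett. **74**, 980 (1995).

[3] Z. Wang, Y. Bang, and G. Kotliar, Phys. Rev. Lett. **67**, 2733 (1991); L. Gehlhoff and R. Zeyher, Phys. Rev. B **52**, 4635 (1995).

[4] G. Khaliullin and P. Horsch, Phys. Rev. B **54**, R9600 (1996); cond-mat/9609019.

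[5] D. K. K. Lee, D. H. Kim, and P. A. Lee, Phys. Rev. Lett. **76**, 4801 (1996).

[6] M. Vojta and K. W. Becker, cond-mat/9803212.

[7] V. J. Emery, S. A. Kivelson, and H. Q. Lin, Phys. Rev. Lett. **64**, 475 (1990).

[8] D. Ruelle, *Statistical Mechanics: Rigorous Results* (Benjamin, 1969); R. B. Israel, *Convexity in the Theory of Lattice Gases* (Princeton, 1979); R. B. Griffiths, J. Math. Phys. **5**, 1215 (1964).

[9] O. Bratteli and D. W. Robinson, *Operator Algebras and Quantum Statistical Mechanics 2* (Springer, 1997), Secs. 5.3 and 6.2. For high-temperature uniqueness see Prop. 6.2.45 there, and J. Fröhlich and D. Ueltschi, arXiv:1412.2534.

[10] E. H. Lieb and D. W. Robinson, Commun. Math. Phys. **28**, 251 (1972); B. Nachtergaele, R. Sims, and A. Young, arXiv:1705.08553, Theorem 3.1.

[11] P. W. Anderson, Phys. Rev. **83**, 1260 (1951).

[12] L. N. Bulaevskii, E. L. Nagaev, and D. I. Khomskii, Sov. Phys. JETP **27**, 836 (1968); W. F. Brinkman and T. M. Rice, Phys. Rev. B **2**, 1324 (1970); B. I. Shraiman and E. D. Siggia, Phys. Rev. Lett. **60**, 740 (1988).

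[13] F. Grusdt, M. Kánasz-Nagy, A. Bohrdt, C. S. Chiu, G. Ji, M. Greiner, D. Greif, and E. Demler, Phys. Rev. X **8**, 011046 (2018).
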